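\documentclass{epl2}
\usepackage{amsmath,amssymb}

\title{Shell structure and spacing statistics of the entanglement spectrum of weakly disordered one-dimensional systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Shell structure of the entanglement spectrum}

\abstract{
Using a Riemann--Hilbert problem for the Green function at the cut, we prove a quantization rule for the entanglement spectrum of non-interacting fermions in a weakly disordered wire. The rule holds for ballistic and for localized wires. Let $\Lambda$ be the smaller of the wire length and the localization length. With high probability the many-particle spectrum forms shells of exactly $p(m)$ levels for all $m\le c\ln\Lambda$, where $p(m)$ counts the partitions of $m$. The shells are asymptotically $2\pi^2/\ln\Lambda$ apart. Deep in the ballistic regime, at half filling, the spacings inside the shells become integer multiples of a single half-normal variable. Thus the entanglement spectrum inherits the level counting of the excitations of a ballistic wire, but not their spacing statistics.}

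\begin{document}
\maketitle

\section{Introduction}

When a many-particle ground state is cut into regions A and B, the entanglement between them is encoded in the reduced density matrix $\rho_A$. The eigenvalues of $-\ln\rho_A$ form the entanglement spectrum (ES). Li and Haldane \cite{LH} proposed that its low-lying part mirrors a physical excitation spectrum.

For clean chains this is well understood. The single-particle ES of free fermions obeys an asymptotic quantization rule \cite{Slepian,Peschel04,IA}, which can be obtained rigorously from Toeplitz determinants \cite{DIK}. Field theory and numerics identify the many-particle ES with a boundary conformal tower. Its spacing is inversely proportional to the logarithm of the length \cite{Lauchli,CT}, or of the correlation length when there is a small gap \cite{CLR}.

Disorder destroys the Toeplitz structure, and the results we know for this case are numerical. Leiman, Eisenbach and Berkovits \cite{LEB} compared the ES of a disordered ballistic wire with the many-body excitations (MBE) of the isolated segment. In both they found shells of $p(m)$ levels, with narrowly distributed spacings between shells and Poisson spacings within them. The first five large spacings of the ES appeared at the predicted positions, and deviations set in after that. They asked whether the shells survive once the localization length $\xi$ is shorter than region A. For that regime a later study \cite{B17} proposed that the first spacing scales as $\xi^{-1/2}$.

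In this letter we settle these questions for weak disorder and no interactions. We prove that the number of exact shells grows without bound, that the shells survive localization, and that the first spacing is then asymptotic to $2\pi^2/\ln\xi$. We also obtain the limiting distribution of the small spacings in the ballistic limit, which is not Poisson. Riemann--Hilbert problems and vanishing lemmas are standard tools for translation-invariant chains \cite{DIK,IMM}. Here they are applied to an individual disordered sample, with positivity of the spectral measure taking the place of an explicit solution.

\section{Model}

We consider spinless fermions on an open chain with sites $1-L_A\le j\le L_B$,
\begin{equation}
H=\sum_j v_j\,c_j^\dagger c_j-\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.}).
\end{equation}
Region A consists of the sites $j\le0$, and $L=L_A+L_B$. The variables $v_j/\sigma$ are independent, with a fixed bounded distribution of mean $0$ and variance $1$. The box distribution of Ref.~\cite{LEB} has $\sigma^2=W^2/12$. The localization length is of order $\sigma^{-2}$. We write the Fermi energy as $\mu=-2\cos k$, fix $\alpha,\tau_0>0$, and treat two regimes.

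{\it Ballistic.} Here $\sigma^2L\le\tau_0$, the particle number $N$ is prescribed, and each of $L_A,L_B,N,L-N$ is at least $\alpha L$. We set $\Lambda=L$.

{\it Localized.} Here $\sigma^2\min(L_A,L_B)\ge\tau_0$, and all states below a fixed $\mu\in(-2,2)$ are filled. We set $\Lambda=\sigma^{-2}$. There is no upper limit on $L$.

Positive constants $c,C$, and those implied by $O(\cdot)$, do not depend on $L$ or $\sigma$. The symbols $O_P$ and $o_P$ denote estimates in probability.

Let $P$ project on the filled single-particle states and $Q$ on region A. Each eigenvalue $\nu\in(0,1)$ of the correlation matrix $QPQ$ defines an entanglement energy $\varepsilon$ through $\nu=(1+e^{\varepsilon})^{-1}$. Up to a constant, $-\ln\rho_A$ is a free-fermion Hamiltonian with these energies \cite{Peschel03}. Modes with $\nu=0$ or $1$ are frozen. We number the energies in increasing order, with $\varepsilon_0\le0<\varepsilon_1$, and put
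\[
\delta_n=\varepsilon_{n+1}-\varepsilon_n,\qquad \Delta=2\pi^2/\ln\Lambda .
\]

\section{Shell structure}

Our main result is the following rule, which is proved in the next two sections.

{\bf (I)} {\it Fix $\varepsilon_*,\vartheta>0$. In either regime, for large $\Lambda$, the following holds with probability at least $1-\vartheta$. There is a function $\varphi$, analytic and bounded by $C$ within a distance $c$ of $[-\varepsilon_*,\varepsilon_*]$ and real on the real axis, such that the entanglement energies in $[-\varepsilon_*,\varepsilon_*]$ are non-degenerate and are exactly the solutions of}
\begin{equation}\label{rule}
\frac{\varepsilon}{\pi}\ln\Lambda+\varphi(\varepsilon)\in2\pi\mathbb Z .
\end{equation}
The constants may depend on $\varepsilon_*$ and $\vartheta$. The sample enters only through $\varphi$.

We now derive the many-particle ES from (I), with $\varepsilon_*=1$. In a sector of fixed particle number $N_A$, the lowest level has the modes $n\le q$ filled, for some $q$. Every other level is labelled by a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$, in which the $i$-th particle from the top is raised by $\lambda_i$ steps. Its excitation energy is a sum over the cells of the Young diagram,
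\begin{equation}\label{cells}
{\cal E}(\lambda)=\sum_{(i,j)\in\lambda}\delta_{q+j-i}.
\end{equation}
Up to an integer shift of $n$, we have $\varepsilon_n=f(n)$, where $f$ is the inverse of the function $\varepsilon/\Delta+\varphi(\varepsilon)/2\pi$. Cauchy's estimates bound the derivatives of $\varphi$, so
\[
f'=\Delta+O(\Delta^2),\quad f''=-\frac{\varphi''}{2\pi}\Delta^3+O(\Delta^4),\quad f'''=O(\Delta^4).
\]
Hence $\delta_{q+n}=\delta_q+\beta n+O(n^2\Delta^4)$ inside the window, where $\delta_q=\Delta+O(\Delta^2)$ and
\begin{equation}\label{beta}
\beta=\frac{\delta_{q+1}-\delta_{q-1}}2=-\frac{\varphi''(\varepsilon_q)}{2\pi}\Delta^3+O(\Delta^4).
\end{equation}
For a partition of $m$, with $m,|q|\le c\ln\Lambda$, this gives
\begin{equation}\label{fine}
{\cal E}(\lambda)=m\delta_q+\beta\,\kappa(\lambda)+O(m^3\Delta^4),\qquad
\kappa(\lambda)=\sum_{(i,j)\in\lambda}(j-i).
\end{equation}
The content sum $\kappa$ is the familiar energy shift of fermions with a curved dispersion \cite{Douglas}.

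Since $|\kappa|\le m^2/2$, we have ${\cal E}(\lambda)=m\delta_q+O(m^2\Delta^3)$. The error is below $\Delta/4$ if $c$ is small. Larger partitions cannot intrude: each partition of a number above $m$ contains a partition of $m+1$, and (\ref{cells}) is monotone under inclusion. We have obtained:

{\bf (II)} {\it On the event in (I), in every sector $|q|\le c\ln\Lambda$, the ES begins with separated shells $m=0,1,\dots,\lfloor c\ln\Lambda\rfloor$. Shell $m$ has exactly $p(m)$ levels and width $O(m^2\Delta^3)$. It is followed by a gap $\Delta[1+O(\Delta+m^2\Delta^2)]$.}

The large spacings therefore sit at the positions $1,2,4,7,12,19,30,45,\dots$. The small spacings are governed by $\beta$, whose distribution we determine in the ballistic limit.

{\bf (III)} {\it Take the ballistic regime with $N=L/2$ and $\sigma^2L=\tau$, and fix $q$. There are non-random numbers $s_L\in[c,C]$, depending only on $L_A$ and $L_B$, such that $\beta/(s_L\sqrt\tau\Delta^3)$ tends in distribution to a standard Gaussian when first $L\to\infty$ and then $\tau\to0$.}

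By (\ref{fine}), the spacings inside any fixed shell are then asymptotically integer multiples of $|\beta|$. Spacing $3$ is $2|\beta|$, spacings $5$ and $6$ both equal $3|\beta|$, and spacings $8$ to $11$ are in the ratio $4:2:2:4$. Whenever the multiple is non-zero, the limiting distribution, normalized to unit mean, is
\begin{equation}\label{halfnormal}
P(S)=\frac2\pi\,e^{-S^2/\pi}.
\end{equation}

\section{Reduced density matrix eigenvalues from the Green function}

Choose $\mu$ between the highest filled and the lowest empty level. Let $h$ be the single-particle Hamiltonian minus $\mu$, and let $R=(h-z)^{-1}$. With $\Gamma=(|0\rangle,|1\rangle)$, the Green function at the cut is the $2\times2$ matrix $G=\Gamma^TR\,\Gamma$. A subscript $0$ on a matrix refers to the infinite clean chain. We call a sample {\it $K$-regular} if
\begin{gather}
\|G-G_0\|\le K(1+\Lambda|z|)^{-2/5}(1+|z|)^{-1},\quad z\in i\mathbb R\setminus\{0\},\label{R1}\\
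\|h^{-1}\Gamma\|^2\le K\Lambda .\label{R2}
\end{gather}
This section is deterministic. We prove the conclusion of (I) for every $K$-regular sample with large $\Lambda$. The constants depend only on $K$, $\varepsilon_*$ and a lower bound for $\sin k$.

We write $H^p_R$ and $H^p_L$ for the Hardy spaces of the right and left half-planes, and $P_R$ for the projection of $L^p(i\mathbb R)$ onto $H^p_R$ along $H^p_L$. Contour integrals run up the imaginary axis. We also use
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Theta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

{\it The eigenvalue problem.} Only one bond crosses the cut, so $[h,Q]=\Gamma J\Gamma^T$. Consequently
\[
\Gamma^TRQ=\Pi\,\Gamma^TR,\qquad \Pi={\rm diag}(1,0)-GJ=\tfrac12-SJ,
\]
where $S=G+\Theta/2$. The matrix $\Pi$ has trace one, and $Q^2=Q$ gives $\Pi^2=\Pi$. Define $V=e^{\varepsilon/2}\Pi-e^{-\varepsilon/2}(1-\Pi)$, which is a multiple of $\Pi-\nu$. Then $\det V=-1$ and
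\begin{equation}\label{V}
V^{\pm1}=\pm\sinh(\varepsilon/2)-2\cosh(\varepsilon/2)\,SJ .
\end{equation}
The multiplicity of $\varepsilon$ equals the dimension of the space of solutions of
\begin{equation}\label{RH}
Y=VX\ \text{ on }i\mathbb R,\qquad X\in H^2_R,\quad Y\in H^2_L .
\end{equation}

To see this, note that $PQP$ and $QPQ$ have the same non-zero eigenvalues. If $\psi=P\psi$ and $P(Q-\nu)\psi=0$, then $X=\Gamma^TR\psi$ solves (\ref{RH}). Conversely, a solution obeys $X=P_R(V^{-1}Y)$. By (\ref{V}) this is a sum of simple poles at the filled levels, with residues along $\Gamma^T\psi_n$, where $\psi_n$ are the eigenvectors of $h$. Thus $X=\Gamma^TR\psi$ with $\psi=P\psi$. The spectrum of $h$ is simple and no $\Gamma^T\psi_n$ vanishes. Hence $\psi$ is unique, and $Y\in H_L^2$ forces $P(Q-\nu)\psi=0$.

{\it The clean chain.} Write $\mu+z=-(w+1/w)$ with $|w|<1$. The range and kernel of $\Pi_0$ are spanned by $(1,w)^T$ and $(1,1/w)^T$, respectively. Put $\omega=e^{ik}$ and
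\[
t=\frac{\bar\omega w-1}{w-\bar\omega},\qquad u=\frac{4\sin^2k}{z},\qquad Z=u+2\cos k .
\]
Then ${\rm Im}\,t>0$ and $t+1/t=Z$. Let ${\bf n}=i(\omega^{1/2},\omega^{-1/2})^T$ and $T=(\bar{\bf n},{\bf n})$. One checks that $(1,w^{\pm1})^T\propto T(1,t^{\pm1})^T$. A hat will denote this change of basis, $\hat V=T^{-1}VT$.

The Chebyshev function $U_\gamma(Z)=(t^\gamma-t^{-\gamma})/(t-t^{-1})$ is analytic off $(-\infty,-2]$. It satisfies $U_{\gamma+1}+U_{\gamma-1}=ZU_\gamma$ and $U_\gamma^2-U_{\gamma-1}U_{\gamma+1}=1$. Set
\[
{\bf c}_\gamma=\begin{pmatrix}U_\gamma(Z)\\U_{\gamma+1}(Z)\end{pmatrix}
=\frac{t^\gamma(1,t)^T-t^{-\gamma}(1,1/t)^T}{t-1/t}.
\]
Let $b=i\varepsilon/2\pi$ and $\gamma=b+n+\frac12$, with $n$ an integer. Substituting $t=e^{i\pi}(-t)$ gives
\[
\hat V_0{\bf c}_\gamma=i(-1)^n\bigl(-U_\gamma(-Z),\,U_{\gamma+1}(-Z)\bigr)^T .
\]
Therefore the matrices
\[
\Phi_0=\bigl(\cos k\,{\bf c}_{b-1/2}-{\bf c}_{b-3/2},\ \ {\bf c}_{b+1/2}-\cos k\,{\bf c}_{b-1/2}\bigr),\qquad \Psi_0=\hat V_0\Phi_0
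\]
are analytic in the right and the left half-plane, respectively. Both are analytic at $z=\infty$ and entire in $\varepsilon$. The two Chebyshev identities give
\[
\Phi_0\,(-1,1)^T=u\,{\bf c}_{b-1/2},\qquad \det\Phi_0=u,
\]
and show that the first column of $\Phi_0$ never vanishes. So at $z=\infty$ the kernel of $\Phi_0$ is spanned by $(-1,1)^T$.

We remove the singularity at $z=0$ on the scale $1/\Lambda$. Put $\zeta=\Lambda/u$, $D(s)={\rm diag}(s^{-1/2+b},s^{-1/2-b})$, and
\[
\Phi=\Phi_0D(\Lambda+u),\qquad \Psi=\Psi_0D(\Lambda-u).
\]
Then $\det\Phi=1/(1+\zeta)$ and $\det\Psi=1/(1-\zeta)$.

From now on $\varepsilon$ is bounded and $|{\rm Im}\,\varepsilon|\le1/5$, so that $|{\rm Re}\,b|<1/30$. For large $Z$ we have $U_\gamma\simeq Z^{\gamma-1}-Z^{-\gamma-1}$, each term having relative error $O(Z^{-2})$. For $|u|\ge1$ this gives
\begin{equation}\label{asym}
\begin{split}
\Phi&=\bigl[1+O(|u|^{-14/15})\bigr]D(1+\zeta),\\
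\Psi&=\bigl[1+O(|u|^{-14/15})\bigr]{\rm diag}(-i,i)\,D(1-\zeta).
\end{split}
\end{equation}
For $|u|\le1$ both matrices are $O(\Lambda^{-1/2+1/30})$. Thus $\Phi$ and $\Psi$ are bounded in their half-planes and continuous at $z=0$. Using $\|\Psi^{-1}\|=\|\Psi\|/|\det\Psi|$, we find on the imaginary axis
\begin{equation}\label{cond}
\|\Psi^{-1}\|\,\|\Phi\|\le C(1+|\zeta|)^{1/15}(1+|z|).
\end{equation}

{\it The disordered chain.} Regard $\Omega=\Psi^{-1}\hat V\Phi$ as a function of $\zeta\in i\mathbb R$. It is continuous, and
\[
\Omega=D(\Lambda-u)^{-1}D(\Lambda+u)+\Psi^{-1}(\hat V-\hat V_0)\Phi .
\]
The first term is $1+O(1/\zeta)$ for large $\zeta$. Equations (\ref{R1}) and (\ref{cond}) control the second, so
\begin{equation}\label{Om}
\|\Omega-1\|\le C(1+|\zeta|)^{-1/3},\qquad \det\Omega=\frac{\zeta-1}{\zeta+1}.
\end{equation}
In particular $\Omega-1\in L^4\cap L^\infty$. We look for solutions of
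\begin{equation}\label{RH2}
\Upsilon=\Omega\,\Xi,\qquad \Xi=a+f_R,\quad \Upsilon=a+f_L,
\end{equation}
with an {\it amplitude} $a\in\mathbb C^2$ and $f_{R,L}\in H^4_{R,L}$. To each we associate $X=T\Phi\,\Xi$ and $Y=T\Psi\Upsilon$, which obey $Y=VX$.

The solutions of (\ref{RH}) are exactly those solutions of (\ref{RH2}) for which $\Phi(\infty)a=0$. Indeed, a solution of (\ref{RH}) is rational and $O(1/z)$. Then $\Xi$ and $\Upsilon$ are analytic at infinity, with a common value $a$, and $\Phi(\infty)a=0$. For the converse, any finite chain has $G-G_0=O(z^{-2})$, so $\Omega-1=O(1/z)$. Then $f_L-f_R=(\Omega-1)\Xi$ is in $L^2$, and $f_{R,L}\in H^2_{R,L}$. The condition $\Phi(\infty)a=0$ implies $\Psi(\infty)a=0$, and these put $X$ and $Y$ in $H^2$.

Since $\Phi(\infty)=\Phi_0(\infty)D(\Lambda)$, the condition reads
\begin{equation}\label{quant}
\Lambda^{b}a_1=-\Lambda^{-b}a_2 .
\end{equation}
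It remains to show that $a$ is unique up to a factor and to control its dependence on $\varepsilon$. We use three properties of (\ref{RH2}).

First, its solutions form the kernel of
\[
{\cal K}:\mathbb C^2\oplus H^4_R\to H^4_R,\qquad {\cal K}(a,f)=P_R[\Omega f+(\Omega-1)a].
\]
This operator depends continuously on $\Omega-1\in L^4\cap L^\infty$, and analytically on $\varepsilon$. A block Toeplitz operator on $H^p$, $1<p<\infty$, whose symbol is continuous and invertible on the axis including infinity, is Fredholm and has the same index as the scalar operator of its determinant \cite{GK}. Here $\det\Omega$ is a single Blaschke factor, which has index $-1$. Hence ${\cal K}$ has index $+1$.

Second, for real $\varepsilon$ the problem has a conjugation symmetry. From $U_{-\gamma}=-U_\gamma$ and $\bar T=T\Theta$ we get $\overline{\Phi(\bar z)}=\Theta\Phi(z)\Theta$, and likewise for $\Psi$ and $\Omega$. So if $X$ is a solution with amplitude $a$, then $\overline{X(\bar z)}$ is a solution with amplitude $\Theta\bar a$.

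Third, solutions for two symbols $\Omega,\Omega'$ obeying (\ref{Om}) satisfy
\begin{equation}\label{Wr}
\det[a,a']=-\frac1{2\pi i}\int\frac{\det[\Upsilon,(\Omega'-\Omega)\Xi']}{\zeta-1}\,d\zeta .
\end{equation}
Indeed, the integrand equals $\det[\Upsilon,\Upsilon']/(\zeta-1)-\det[\Xi,\Xi']/(\zeta+1)$. This is $2\det[a,a']/(\zeta^2-1)$ plus functions in $H^1_L$ and $H^1_R$, whose integrals vanish. Taking $\Omega'=\Omega$ shows that all amplitudes of one problem are parallel. With the symmetry, this gives $|a_1|=|a_2|$ for real $\varepsilon$.

{\it The limit of large $\Lambda$.} Take any sequence of $K$-regular samples with $\Lambda\to\infty$, along which $k$ converges and $\varepsilon$ tends to a real value. By (\ref{R1}) and (\ref{R2}), $S(\zeta)$ is uniformly bounded and uniformly Lipschitz on the imaginary axis. It is symmetric and has ${\rm Im}\,S\ge0$ in the upper half-plane. By the theorems of Montel and Arzel\`a--Ascoli, a subsequence converges locally uniformly, both off the real axis and on the imaginary axis.

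The limit satisfies $\|{\rm Im}\,S(i\eta)\|\le C\min(\eta,1)$ for $\eta>0$. Its Herglotz representation is therefore
\begin{equation}\label{herg}
S(\zeta)=S(0)+\int\Bigl(\frac1{s-\zeta}-\frac1s\Bigr)d\Sigma(s),\qquad \int\frac{{\rm tr}\,d\Sigma(s)}{|s|^{3/2}}<\infty,
\end{equation}
with a real non-negative matrix measure $\Sigma$. By (\ref{asym}) and (\ref{Om}), $\Omega-1$ converges in $L^4\cap L^\infty$. The limiting symbol is built from this $S$, with $\Phi=D(1+\zeta)$ and $\Psi={\rm diag}(-i,i)D(1-\zeta)$. It retains (\ref{V}), (\ref{Om}) and the three properties above.

The key fact is that {\it the limiting problem has no non-zero solution with $a=0$.}

Suppose $a=0$. Then $f_R=-P_R[(\Omega-1)f_R]$, and H\"older's inequality gives $f_R\in L^2$. By (\ref{Om}), $(\Omega-1)f_R$ is then square integrable with the weight $(1+|\zeta|)^{2/3}$. The projection $P_R$ is bounded for this weight \cite{HMW}, so the same holds for $f_R$ and $f_L$. Note that $|X|\le C(1+|\zeta|)^{-1/2}|f_R|$, and similarly for $Y$. By the conjugation symmetry we may assume that $X$ is real on the positive axis and $Y$ on the negative axis.

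For imaginary $\zeta$ the kernel in (\ref{herg}) is at most $|\zeta|^{1/2}|s|^{-3/2}$. Let $F$ be a scalar function with $|\zeta|^{1/2}F$ integrable. Fubini's theorem and Cauchy's formula give
\begin{equation}\label{res}
\frac1{2\pi i}\int FS\,d\zeta=
\begin{cases}\ \ \int_{s>0}F\,d\Sigma,&F\in H^1_R,\\[2pt] -\int_{s<0}F\,d\Sigma,&F\in H^1_L.\end{cases}
\end{equation}
Insert (\ref{V}) into the identity $(JX)^TY+(JY)^TX=0$. This yields
\[
(JX)^TS\,(JX)+(JY)^TS\,(JY)=0 .
\]
Multiply by $\zeta$ and apply (\ref{res}) entry by entry, as the weighted bounds permit:
\[
\int_{s>0}|s|\,(JX)^Td\Sigma\,(JX)+\int_{s<0}|s|\,(JY)^Td\Sigma\,(JY)=0 .
\]
Both terms are non-negative, so $d\Sigma\,JX=0$ on $s>0$. For ${\rm Re}\,\zeta'<0$, eqs.~(\ref{V}) and (\ref{res}) now give
\[
Y(\zeta')=\frac1{2\pi i}\int\frac{VX\,d\zeta}{\zeta-\zeta'}
=-2\cosh\frac\varepsilon2\int_{s>0}\frac{d\Sigma\,JX}{s-\zeta'}=0 .
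\]
Hence $X=Y=0$, as claimed.

{\it The quantization rule.} In the limiting problem the amplitude determines the solution, and all amplitudes are parallel. Since the index is $1$, ${\cal K}$ is onto and its kernel is one-dimensional, with $|a_1|=|a_2|\ne0$. Thus the operator
\[
\tilde{\cal K}(a,f)=({\cal K}(a,f),\,a_2)
\]
is invertible, and the solution normalized by $a_2=1$ has $|a_1|=1$.

It follows that for all $K$-regular samples with large $\Lambda$, and all $\varepsilon$ in a fixed complex neighbourhood of $[-\varepsilon_*,\varepsilon_*]$,
\begin{equation}\label{inv}
\|\tilde{\cal K}^{-1}\|\le C,\qquad \tfrac12\le|a_1|\le2\quad(a_2=1).
\end{equation}
Otherwise there would be a sequence of counterexamples of the kind just considered, and norm convergence to an invertible limit would give a contradiction.

The amplitude $a_1(\varepsilon)$ is analytic, and it has modulus one for real $\varepsilon$. Define $\varphi$ by $a_1=-e^{i\varphi}$, with $|\varphi(0)|\le\pi$. By (\ref{inv}) and Cauchy's estimate for $a_1'/a_1$, $\varphi$ is bounded on a smaller neighbourhood. Equation (\ref{quant}) becomes (\ref{rule}). The levels are non-degenerate because the kernel of ${\cal K}$ is one-dimensional.

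\section{The influence of disorder}

To finish the proof of (I), we show that a sample is $K$-regular with probability at least $1-\vartheta$, for suitable $K$ and large $\Lambda$. In both regimes $\sigma^2\le C/\Lambda$ and $L_A,L_B\ge c\Lambda$. Let $\mu_0=\mu$ in the localized regime. In the ballistic regime let $\mu_0=-2\cos k_0$, with $k_0=\pi N/(L+1)$.

{\it Away from the real axis.} Consider energies $E=-(w+1/w)$ in the cone $|{\rm Re}\,E-\mu_0|\le cy$, with $0<y={\rm Im}\,E\le2$. There $c\le|w|\le1-cy$ and ${\rm Im}(1/w)\le-c$.

Let $M_j$ be the Green function of the segment $[j,L_B]$ at site $j$. It obeys $M_j=(v_j-E-M_{j+1})^{-1}$, with $M_{L_B+1}=0$. The function $r(M)=(M-w)/(1/w-M)$ and its first two derivatives are bounded for ${\rm Im}\,M\ge0$. The recursion becomes $r(M_j)=w^2r(M_{j+1}-v_j)$. Iterating it, the reflection coefficient $r_B=r(M_1)$ is
\begin{equation}\label{refl}
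r_B=-w^{2L_B+2}-\sum_{j=1}^{L_B}w^{2j}v_j\,r'(M_{j+1})+O(\sigma^2n_y),
\end{equation}
where $n_y=\min(L,1/y)$.

The terms of the sum are orthogonal, because $v_j$ is independent of all potentials to its right. Since $r_B$ is also bounded, its mean square deviation from the first term is $O(\sigma^2n_y)$. Hence $\langle|r_B|^2\rangle\le C/(\Lambda y)$. The same holds for the mirror quantity $r_A$.

By subharmonicity, this bound also holds for the supremum over each block $2^n\le\Lambda y\le2^{n+1}$, $y\le1$, of a narrower cone. Chebyshev's inequality and a sum over $n$ then give
\[
|r_A|,|r_B|\le K_1(\Lambda y)^{-2/5}\qquad(1/\Lambda\le y\le1),
\]
except on an event of probability $O(K_1^{-2})$.

The range of $\Pi$ consists of the vectors $\Gamma^TR\psi$ with $\psi$ supported in A, and these are proportional to $(1,M_1)^T$. The kernel is found in the same way from B. In the basis $(1,w)^T,(1,1/w)^T$ this gives
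\begin{equation}\label{Pir}
\Pi=\frac{(1,r_B)^T\,(1,-r_Aw^{-2})}{1-r_Ar_Bw^{-2}} .
\end{equation}
Thus $\|G-G_0\|\le CK_1(\Lambda y)^{-2/5}$ in the cone for $y_0\le y\le1$, where $y_0$ is a large multiple of $1/\Lambda$. For $y\ge1$ the resolvent identity gives directly
\[
\|G-G_0\|\le C\bigl(\sigma y^{-2}+y^{-1}|w|^{\min(L_A,L_B)}\bigr)\le C\Lambda^{-1/2}y^{-2}.
\]
Finally, (\ref{R2}) implies $\|G'\|\le K\Lambda$ on the imaginary axis, which covers $y\le y_0$. So (\ref{R1}) follows from (\ref{R2}), with a larger $K$, provided that $\mu-\mu_0=O(1/\Lambda)$.

{\it At the Fermi energy.} To prove (\ref{R2}) we use Pr\"ufer variables \cite{PF}. Write a solution at energy $-2\cos k$ as $\psi(j)=e^{\ell_j}\sin\theta_j$ and $\psi(j-1)=e^{\ell_j}\sin(\theta_j-k)$. With $x=v_j/\sin k$ and $\theta=\theta_j$,
\begin{equation}\label{pr}
\begin{split}
\ell_{j+1}-\ell_j&=\tfrac12x\sin2\theta+\tfrac18x^2(1-2\cos2\theta+\cos4\theta)+O(\sigma^3),\\
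\theta_{j+1}-\theta_j&=k-x\sin^2\theta+x^2\sin^3\theta\cos\theta+O(\sigma^3).
\end{split}
\end{equation}

In the ballistic regime, Doob's inequality shows that $\ell_j$ and $\theta_j-jk$ vary by $O_P(1)$ along the wire, uniformly for $k$ away from $0$ and $\pi$. Start with $\theta=k$ at the left end. By the oscillation theorem, the number of levels up to $-2\cos k$ is the integer part of $\theta_{L_B+1}/\pi$. Applying this at $k=k_0\pm K_2/L$, with $K_2$ large, places levels $N$ and $N+1$ within $O_P(1/L)$ of $\mu_0$.

The transfer matrices at $\mu_0$ are uniformly $O_P(1)$. By Gronwall's inequality they remain so throughout this energy window, as in Ref.~\cite{KVV}. Take two eigenfunctions $\psi,\psi'$ in the window, both equal to $1$ at the first site. Variation of constants gives $\max|\psi-\psi'|\le CL|E-E'|$. Orthogonality gives $\|\psi-\psi'\|^2\ge\|\psi\|^2\ge cL$. Hence $|E-E'|\ge c/L$. With $\mu$ at the middle of the $N$-th gap,
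\[
\|h^{-1}\Gamma\|^2\le C\|R(iy_0)\Gamma\|^2=C\|{\rm Im}\,G(iy_0)\|/y_0\le CL ,
\]
where the last step uses the estimate in the cone. This is (\ref{R2}).

In the localized regime, let $\psi^A$ and $\psi^B$ be the solutions at energy $\mu$ that obey the left and the right boundary condition. Normalize both by $\ell_1=0$. Then
\begin{equation}\label{green}
|h^{-1}(i,j)|=\frac{|\psi^A(i)\psi^B(j)|}{\sin k\,|\sin(\theta^A_1-\theta^B_1)|},\qquad i\le j .
\end{equation}
We bound the numerator and the denominator separately.

By (\ref{pr}), a harmonic $e^{il\theta_j}$ with $e^{ilk}\ne1$ sums to $O(1+n\sigma)$ over $n$ consecutive sites. Apart from such harmonics, the drift of $\ell_j$ for $k\neq\pi/2$ is $\sigma^2/(8\sin^2k)+O(\sigma^3)$. At the band centre $\cos4\theta$ does not average out \cite{KW}. There we use $\ell_j+\frac1{24}\cos4\theta_j$ instead. By (\ref{pr}) its drift, again apart from such harmonics and $O(\sigma^3)$, is
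\[
\sigma^2\,\frac{7-3\cos^24\theta}{48}\ge\frac{\sigma^2}{12}.
\]
In both cases the solution $\psi^A$ satisfies
\[
\ell_1-\ell_{1-n}\ge c\,n/\Lambda-C+{\cal M}_1-{\cal M}_{1-n},
\]
where ${\cal M}$ is a martingale with increments $O(\sigma)$.

By the maximal form of Azuma's inequality, the probability that $\max_{n\le l\Lambda}|{\cal M}_1-{\cal M}_{1-n}|$ exceeds $K_3+cl/2$ is at most $2\exp[-c'(K_3+l)^2/l]$. The sum over $l\ge1$ is small when $K_3$ is large. Hence $\sum_{j\le1}|\psi^A(j)|^2=O_P(\Lambda)$, and likewise for $\psi^B$.

For the denominator, fix a small $s<\tau_0$. Condition on all potentials except those on the last $n=\lfloor s\Lambda\rfloor$ sites of A. This fixes $\theta_1^B$. Let $\bar\theta_j$ be the phase that $\psi^A$ would have on these sites if their potentials were zero. Then (\ref{pr}) gives
\[
\theta_1^A=\bar\theta_1-\sum_j\frac{v_j}{\sin k}\sin^2\bar\theta_j+{\rm error},
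\]
with a root mean square error $O(s)$. The sum has independent terms. Its variance lies between $cs$ and $Cs$, because two consecutive $\bar\theta_j$ cannot both be near $\pi\mathbb Z$. The Berry--Esseen and Chebyshev inequalities give
\[
{\rm Prob}\bigl(|\sin(\theta_1^A-\theta_1^B)|<s^{3/4}\bigr)\le C(s^{1/4}+\sigma s^{-1/2}).
\]
This is small if we take first $s$ and then $\sigma$ small. Equation (\ref{green}) now yields (\ref{R2}), which completes the proof of (I) and (II).

\section{Distribution of the small spacings}

We now prove (III). Take $\mu=0$, $k=\pi/2$ and $\Lambda=L$. By (\ref{pr}), $\theta_{L_B+1}=\pi(N+\frac12)+O_P(\sqrt\tau)$. So with high probability $\mu$ lies in the $N$-th gap, the transfer matrices are bounded, and the Wronskian in (\ref{green}) is bounded below. The sample is then $K$-regular. The same is true of the clean finite chain, which we mark by a superscript $c$. We work on this event.

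The clean ES is symmetric under $\varepsilon\to-\varepsilon$, by particle--hole symmetry. By (\ref{rule}), $\varphi^c(\varepsilon)+\varphi^c(-\varepsilon)$ lies in $2\pi\mathbb Z$ at points a distance $O(\Delta)$ apart. Every limit of this bounded analytic function is therefore a constant in $2\pi\mathbb Z$. As $L\to\infty$ we get
\begin{equation}\label{ph}
(\varphi^c)''(0)\to0,\qquad a_1^c(0)^2\to1 .
\end{equation}

{\it Linearization.} Let $\delta\Pi=\Pi-\Pi^c$, and let $\Pi^{(1)}$ be its term of first order in the potential. We claim that on the imaginary axis
\begin{equation}\label{lin}
(1+|z|)^2\langle\|\delta\Pi\|^2\rangle+(1+|z|)\langle\|\delta\Pi-\Pi^{(1)}\|\rangle\le\frac{C\tau}{1+|\zeta|}.
\end{equation}
For $|z|\ge1$ this follows from the resolvent expansion.

For $|z|\le1$ we have $\sigma^2n_y\le C\tau/(1+|\zeta|)$. The derivative $r'=(1+r)^2/(1/w-w)$ is a Lipschitz function of $r$. Replacing it by its clean value in (\ref{refl}) therefore causes a root mean square error $O(\sigma^2n_y)$. So $r_{A,B}-r^c_{A,B}$ has mean square $O(\sigma^2n_y)$, and its non-linear part has root mean square $O(\sigma^2n_y)$. The denominator in (\ref{Pir}) is bounded below for regular samples, because $\Pi$ is bounded. Expanding (\ref{Pir}) proves (\ref{lin}).

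By (\ref{cond}), the corresponding changes of the symbol obey, uniformly in $\varepsilon$,
\[
\langle\|\delta\Omega\|^2\rangle\le C\tau(1+|\zeta|)^{-13/15},\qquad
\langle\|\delta\Omega-\Omega^{(1)}\|\rangle\le C\tau(1+|\zeta|)^{-14/15}.
\]
The Lipschitz bound on $\Pi$ and the tail bound (\ref{Om}) upgrade this to $\delta\Omega\to0$ in $L^4\cap L^\infty$, in probability. By (\ref{inv}), $\Xi-\Xi^c\to0$ in $\mathbb C^2\oplus H^4_R$.

Now apply (\ref{Wr}) to the clean and the disordered chain. By H\"older's inequality, replacing $\Xi$ by $\Xi^c$ in the integral costs at most
\[
C\,\|\Xi-\Xi^c\|\;\|(1+|\zeta|)^{-1/4}\delta\Omega\|_{L^2}=o_P(\sqrt\tau).
\]
Replacing $\delta\Omega$ by $\Omega^{(1)}$ then costs $O_P(\tau)$. Hence, uniformly in a complex disc around $\varepsilon=0$ and modulo $2\pi$,
\begin{equation}\label{chi}
\varphi-\varphi^c=\sum_j\chi_j(\varepsilon)\,v_j+o_P(\sqrt\tau),
\end{equation}
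with non-random coefficients $\chi_j$.

{\it The coefficients.} From here on all quantities refer to the clean finite chain. We have $\partial\Pi/\partial v_j={\bf g}_j{\bf g}_j^TJ$, where ${\bf g}_j=\Gamma^TR|j\rangle$. Since $\det T=-2i$, eq.~(\ref{Wr}) with $\zeta=i\eta$ gives
\begin{equation}\label{chi2}
\chi_j=\frac{\cosh(\varepsilon/2)}{2\pi a_1}\int_{-\infty}^{\infty}\det[{\bf g}_j,Y]\,\det[{\bf g}_j,X]\,d\eta .
\end{equation}
For $i\le j$ the clean resolvent is
\[
R(i,j)=\frac{w^{j-i}\,(1-w^{2(L_A+i)})(1-w^{2(L_B+1-j)})}{(1/w-w)(1-w^{2L+2})}.
\]
Here $w^{2L+2}<0$, because $w$ is imaginary and $L$ is even. So ${\bf g}_j$ cuts off the integral at $|\eta|\sim L/(1+|j|)$. The bounds on $\Phi$ and $\Psi$, together with (\ref{inv}), give
\begin{equation}\label{up}
|\chi_j|\le C\,[L/(1+|j|)]^{1/15}.
\end{equation}

For a lower bound take $sL\le j\le2sL$, with $s$ small and fixed, and let $L\to\infty$. For $\eta>0$,
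\[
{\bf g}_j{\bf g}_j^T=\tfrac i4(-1)^{j-1}e^{-4j\eta/L}\,{\bf n}{\bf n}^T+O(e^{-c\eta}),
\]
up to terms whose contribution vanishes with $1/L$ by dominated convergence. Insert this and (\ref{asym}) into (\ref{chi2}), using $\det[{\bf n},T{\bf x}]=2ix_1$. The terms containing $f_R$ or $f_L$ contribute $O(1)$ uniformly in $s$, since $(1+\eta)^{-14/15}$ is in $L^{4/3}\cap L^2$. The half-line $\eta<0$ follows from the conjugation symmetry. The result is
\[
\chi_j=(-1)^j\frac{\cosh(\varepsilon/2)}{2\pi}\bigl[a_1I(b)+a_1^{-1}I(-b)\bigr]+O(1),
\]
where
\[
I(b)=\int_0^\infty e^{-4j\eta/L}(1+\eta^2)^{-1/2+b}\,d\eta .
\]
The remainder is analytic and bounded in the disc, so we may differentiate twice:
\[
\chi_j''(0)=(-1)^{j+1}\frac{{\rm Re}\,a_1(0)}{3\pi^3}\ln^3\frac Lj+O\Bigl(\ln^2\frac Lj\Bigr).
\]
By (\ref{ph}), $|\chi_j''(0)|\ge1$ on this range of $j$ if $s$ is small enough.

Together with (\ref{up}), this shows that
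\[
s_L^2=\frac1{4\pi^2L}\sum_j\chi_j''(0)^2
\]
lies between two positive constants, while $\max_j|\chi''_j(0)|=o(\sqrt L)$. Lindeberg's theorem therefore applies to $\sum_j\chi_j''(0)v_j$, which has variance $4\pi^2s_L^2\tau$. For fixed $q$ we have $\varepsilon_q=O(\Delta)$, so eqs.~(\ref{beta}), (\ref{ph}) and (\ref{chi}) give (III).

\section{Discussion}

The shell structure observed in Ref.~\cite{LEB} is thus exact for a number of shells that grows at least as $\ln\Lambda$. It needs weak disorder, but it does not need a ballistic wire. For $L_A\gg\xi\gg1$ the shells persist, and the first spacing is asymptotic to $2\pi^2/\ln\xi$. The law $\xi^{-1/2}$ of Ref.~\cite{B17} therefore cannot hold at large $\xi$ without interactions.

These results also show how far the correspondence with the MBE extends. The MBE of the isolated segment obey (\ref{cells}) too, with the physical spacings in place of $\delta_n$, and this explains the common counting. The physical spacings, however, remain random. For $0<|\mu|<2$ and fixed $\sigma^2L_A>0$, the rescaled levels converge, up to a deterministic shift, to a point process that has arbitrarily long gaps with positive probability \cite{KVV}. For fixed $\sigma$, a bounded density of the potential and $L_A\to\infty$, they form a Poisson process \cite{Minami}. In the same samples the entanglement energies are equally spaced up to relative errors $O(1/\ln\Lambda)$, with high probability. The spacing statistics of the ES therefore cannot serve as a proxy for those of the MBE in large weakly disordered systems.

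The approach to the limit is logarithmic. For $L=700$ the expansion parameter is $\Delta\approx3$, so our results do not conflict with the data of Ref.~\cite{LEB}. The ratio of spacings $5$ and $6$, which tends to one in the limit (III), offers a test that needs no unfolding.

The distribution (\ref{halfnormal}) has been proved only at half filling and for small $L/\xi$. Elsewhere (\ref{fine}) still holds, but we have not determined the distribution of $\beta$. Our method relies on the correlation matrix, and the corresponding statements for interacting electrons remain open.

\end{document}
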